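\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\N}{{\mathbb N}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Law}{\operatorname{Law}}

\begin{document}

\title[Colored sticks and occupation laws]
{Colored sticks, coupling, and a short proof of the stick-breaking limit for Markov chain occupation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dietz, Lippitt and Sethuraman proved that, for a Markov chain on a countable space with kernels $I+G/j$, the sojourns listed backwards in time converge to a Markov chain conditional GEM law, and the empirical measure converges to a stick-breaking measure with Markovian atoms. We give a short, self-contained proof of both statements in their full generality. The limit is regarded as a random coloring $c$ of the unit interval. The colors $c(1/n),\ldots,c(n/n)$ form a Markov chain whose kernels are exactly $(1+1/j)^G$, and these differ summably from $I+G/j$. The given chain can therefore be coupled to agree with the sampled colors outside a negligible initial segment, and both limits follow by counting grid points.
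\end{abstract}

\subjclass[2020]{60J10, 60G57}
\keywords{GEM, stick breaking, inhomogeneous Markov chain, occupation law, clumping, coupling}

\maketitle

\section{Introduction and summary}

This article gives a simpler proof of the main theorem of Dietz, Lippitt and Sethuraman \cite{DLS}, which identifies the occupation laws of certain slowly freezing Markov chains as stick-breaking measures. We first describe the two sides of that identification and the earlier approaches to it, and then outline the argument. References to statements and proofs in \cite{DLS} are to the arXiv text of January 2019.

\subsection{GEM and stick-breaking measures}
Break off a Beta$(1,\theta)$ fraction of a unit stick, then an independent Beta$(1,\theta)$ fraction of the remainder, and so on. The lengths $P^+_1,P^+_2,\ldots$ of the pieces form a GEM$(\theta)$ sequence. Placing these masses at points $T'_1,T'_2,\ldots$ of a countable set $\X$, chosen independently of the lengths, gives a random probability measure
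\begin{equation}\label{intro_nu}
\nu=\sum_{k\geq 1}P^+_k\delta_{T'_k}.
\end{equation}
For iid points, $\nu$ is a Dirichlet process \cite{JS}. The measures which concern us, introduced in \cite{DLS}, are those for which the points form a stationary Markov chain.

\subsection{Time-inhomogeneous Markov chains}
Let $G$ be a bounded generator on $\X$, and let ${\bf T}$ be a chain whose $j$th step has kernel $I+G/j$ for large $j$. Its last few sojourns before time $n$ have lengths of order $n$, so that its empirical measure $\nu_n$ stays random in the limit.

For finite $\X$ and $G$ without zero entries, Dietz and Sethuraman \cite{DS} found the limit law by the method of moments. Bouguet and Cloez \cite{BC}, also for finite $\X$, used asymptotic pseudotrajectories to compare $(\nu_n,T_n)$, in logarithmic time, with a piecewise deterministic process driven by the continuous-time chain with generator $G$. For symmetric chains on two states, and on the $2d$ lattice directions, Engl\"ander, Volkov and Wang \cite{EVW} and Engl\"ander and Volkov \cite{EV} obtained `zigzag' scaling limits, whose turning times form a scale invariant Poisson process.

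The form \eqref{intro_nu} of the limit, for countable $\X$ and possibly reducible $G$, is due to \cite{DLS}. The proof there computes the joint law of the last $r$ sojourns at a finite time $n$, and finds its limit through Gamma function asymptotics for $r$-fold nested sums. It also needs a weak ergodicity lemma, proved by estimating the coefficients of a matrix polynomial, and a study of clumped residual allocation models. The later article \cite{LST} uses the theorem as an input, combining it with \cite{BC}.

\subsection{Colored sticks and coupling}
We keep the pieces of the stick where they lie in $(0,1]$, breaking from the right end, and paint the $k$th piece with the color $T'_k$. Let $c(u)$ be the color at $u$. Then $\nu(x)$ is the total length painted $x$. When ${\bf T}'$ runs according to the time reversal of $G$, the sequence $c(1/n),\ldots,c(n/n)$ turns out to be a Markov chain with kernels
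$$(1+1/j)^G=I+G/j+O(j^{-2}),$$
which do not depend on $n$. As the errors are summable, we can arrange that $T_j=c(j/n)$ for all $\sqrt n\leq j\leq n$, with probability tending to one. The sojourns of ${\bf T}$ are then the one-colored intervals of the stick, rounded to a grid. In this way a single comparison yields both limits. No law of the sojourns at finite $n$ is computed, and no separate ergodic theorem for ${\bf T}$ is required.

The ingredients have precedents. The description of GEM break points by a Poisson process is Ignatov's (see \cite[Lemma 2.1]{PY}), and it is used in \cite{LST} to bound truncation errors in \eqref{intro_nu}. Running a discrete chain on a Poisson clock is Jensen's uniformization \cite{Jensen}. The passage to a homogeneous chain in logarithmic time appears in \cite{BC}, the earlier argument closest to ours. Our estimate on kernels is a matrix version of the classical comparison of Bernoulli$(\theta/j)$ trials with the Poisson process of intensity $\theta\,dx/x$; see \cite{Arratia} for this analogy and the related Feller coupling. What we add is the total variation comparison of the path with the colored stick, uniform in $n$ (Theorem \ref{compare}), and the deduction of the results of \cite{DLS} from it.

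\medskip
{\it Organization of the paper.} Section \ref{results} contains the definitions, Proposition \ref{clump}, Theorems \ref{compare} and \ref{main}, and some remarks. The three statements are proved in turn in Section \ref{proofs}.

\section{Statement of results}\label{results}

Let $\X$ be finite or countably infinite. Measures are written as row vectors. We use the norms $\|v\|=\sum_x|v_x|$ and $\|A\|=\sup_x\sum_y|A_{xy}|$, so that $\|vA\|\leq\|v\|$ when $A$ is stochastic. The set $\Delta_\X$ of probability vectors carries the metric given by $\|\cdot\|$, and $[0,1]^\N\times\X^\N$ carries the product topology.

\subsection{GEM laws, MCcGEM laws and the colored stick}
Let $G$ be a generator on $\X$: its off-diagonal entries are non-negative, its rows sum to zero, and $g=\sup_x|G_{xx}|$ is finite. Let $\mu$ be a probability vector with $\mu G=0$, and suppose that $G_{xx}\neq0$ whenever $\mu_x>0$. Fix $\theta\geq g$, so that $Q=I+G/\theta$ is stochastic. For $a=e^t\geq1$, define the stochastic kernel
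\begin{equation}\label{power}
a^G=e^{tG}=\sum_{i\geq0}e^{-\theta t}\frac{(\theta t)^i}{i!}\,Q^i .
\end{equation}

The reversed generator $G'$ is given by $G'_{xy}=\mu_yG_{yx}/\mu_x$ if $\mu_x>0$, and $G'_{xy}=0$ otherwise. Its rows sum to zero because $\mu G=0$. Moreover,
\begin{equation}\label{dual}
\mu_xG'_{xy}=\mu_yG_{yx}\quad\text{for all }x,y\in\X.
\end{equation}
Indeed, if $\mu_x=0$, the numbers $\mu_yG_{yx}$, $y\in\X$, are non-negative with sum zero, and so all vanish. Summing \eqref{dual} over $x$ shows that $\mu$ is stationary for the stochastic kernel $Q'=I+G'/\theta$.

\begin{defi}[GEM and MCcGEM laws]\label{laws}
Fractions $X_1,X_2,\ldots\in[0,1]$ determine the weights $P_i=X_i\prod_{l<i}(1-X_l)$. If the fractions are independent and $X_i\sim{\rm Beta}(1,\theta_i)$, the weights are called a disordered GEM sequence with parameters $\{\theta_i\}$. The case $\theta_i\equiv\theta$ is GEM$(\theta)$.

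Following \cite{DLS}, a pair $({\bf P}',{\bf Y}')$ has the Markov chain conditional GEM law MCcGEM$(G')$, with respect to $\mu$, if ${\bf Y}'$ is the Markov chain on $\{x:\mu_x>0\}$ with initial law $\mu$ and kernel
$$K_{G'}(x,y)=\frac{G'_{xy}}{-G'_{xx}}\,\one(y\neq x),$$
and, given ${\bf Y}'={\bf y}$, the sequence ${\bf P}'$ is a disordered GEM with parameters $\{-G'_{y_iy_i}\}$.
\end{defi}

\begin{defi}[Colored stick]
Let ${\bf P}^+$ be a GEM$(\theta)$ sequence with fractions $\{X_k\}$, and let ${\bf T}'$ be an independent Markov chain with initial law $\mu$ and kernel $Q'$. The points $R_k=\prod_{i\leq k}(1-X_i)$ decrease strictly from $R_0=1$ to $0$ a.s., and $P^+_k=R_{k-1}-R_k$. Define $c:(0,1]\to\X$ by
$$c(u)=T'_k\quad\text{for }R_k<u\leq R_{k-1},$$
and set
$$\nu=\int_0^1\delta_{c(u)}\,du=\sum_{k\geq1}P^+_k\delta_{T'_k}.$$
\end{defi}

Merging neighboring pieces of the same color gives a second description of the stick. This is the case of \cite[Theorem 2.7]{DLS} that we need, and it is reproved below.

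\begin{prop}[Clumping the stick]\label{clump}
Almost surely, the maximal intervals on which $c$ is constant are $(U_i,U_{i-1}]$, $i\geq1$, for a sequence $1=U_0>U_1>\cdots$ tending to $0$. Their lengths $P'_i=U_{i-1}-U_i$ and colors $Y'_i$ have the MCcGEM$(G')$ law with respect to $\mu$. In particular, $\nu=\sum_{i\geq1}P'_i\delta_{Y'_i}$.
\end{prop}

\subsection{Sojourns and occupation laws of the inhomogeneous chain}
Let $\pi$ be a probability vector such that
\begin{equation}\label{conv}
\pi Q^i\to\mu\quad\text{entrywise as }i\to\infty.
\end{equation}
Fix an integer $M\geq g$. Let ${\bf T}=\{T_j\}_{j\geq1}$ be the Markov chain with $T_1\sim\pi$ which moves from $T_j$ to $T_{j+1}$ by the kernel
$$K_j=I+\frac Gj\,\one(j>M).$$

\begin{theorem}[Inhomogeneous chain to colored stick]\label{compare}
There are numbers $\varepsilon_k\to0$ such that, for all integers $k\geq1$ and $n\geq k^2$,
$$\big\|\Law\big(T_j:k^2\leq j\leq n\big)-\Law\big(c(j/n):k^2\leq j\leq n\big)\big\|\leq\varepsilon_k .$$
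\end{theorem}

Split $T_1,\ldots,T_n$ into sojourns, that is, maximal runs of equal consecutive values, and number these from the last to the first. Let $Y_{n,i}$ be the state and $nP_{n,i}$ the length of the $i$th one. Once the sojourns are exhausted, put $Y_{n,i}=T_1$ and $P_{n,i}=0$. Write ${\bf P}_n=\{P_{n,i}\}_{i\geq1}$, ${\bf Y}_n=\{Y_{n,i}\}_{i\geq1}$ and $\nu_n=\frac1n\sum_{j=1}^n\delta_{T_j}$.

The following is the main result of \cite{DLS}, stated there as Theorems 2.10 and 2.12.

\begin{theorem}[MCcGEM and stick-breaking limits]\label{main}
As $n\to\infty$, the following hold.
\begin{itemize}
\item[(1)] The pair $({\bf P}_n,{\bf Y}_n)$ converges in distribution to $({\bf P}',{\bf Y}')$, which has the MCcGEM$(G')$ law with respect to $\mu$.
\item[(2)] Suppose $\P(Y'_i=y_i,\ i\leq r)>0$. Conditionally on $\{Y_{n,i}=y_i,\ i\leq r\}$, the vector $(P_{n,1},\ldots,P_{n,r})$ converges in distribution to the first $r$ terms of a disordered GEM sequence with parameters $\{-G'_{y_iy_i}\}$.
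\item[(3)] Jointly with (1), $\nu_n$ converges in distribution in $\Delta_\X$ to
$$\nu=\sum_{i\geq1}P'_i\delta_{Y'_i}=\sum_{k\geq1}P^+_k\delta_{T'_k}.$$
\end{itemize}
\end{theorem}

\subsection{Remarks}
None of these comments is needed in the proofs.
\vskip .1cm

{\bf 1.} In \cite{DLS} it is assumed that $\theta,M>g$ and that $G$ has no zero row, so the hypotheses here are slightly weaker. Part (2) is written there as the convergence of ${\bf P}_n\,|\,{\bf Y}_n={\bf y}$, which is meant and proved in the finite-dimensional sense that we have spelled out.
\vskip .1cm

{\bf 2.} The converse statement \cite[Theorem 2.13]{DLS} is also covered. Let $\tilde Q$ be a stochastic kernel without absorbing states and with stationary law $\mu$, and take $G$ to be the reversal of $\theta(\tilde Q-I)$. Two uses of \eqref{dual} give $Q'_{xy}=\tilde Q_{xy}$ whenever $\mu_x>0$. Hence, under \eqref{conv}, the limit in (3) is the stick-breaking measure built from the stationary $\tilde Q$-chain.
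\vskip .1cm

{\bf 3.} The stick also explains the moment formula of \cite{DS}, later extended in \cite{LS}. Let $u_1<\cdots<u_N$ be the order statistics of $N$ independent uniform points of $(0,1]$, independent of $c$. Given $c$, their colors are a rearranged iid sample from $\nu$. By R\'enyi's representation of order statistics \cite{Renyi}, the variables $\log(u_{j+1}/u_j)$, $1\leq j<N$, are independent exponentials with rates $j$. So, by Lemma \ref{exact} below, $Z_j=c(u_j)$ is a Markov chain with initial law $\mu$ and kernels $\int_0^\infty je^{-jt}e^{tG}dt=(I-G/j)^{-1}$. Therefore, for non-negative integers $m_x$ with sum $N$,
$$\frac{N!}{\prod_x m_x!}\ \E\prod_x\nu(x)^{m_x}=\P\big(\#\{j\leq N:Z_j=x\}=m_x\text{ for all }x\big).$$

\section{Proofs}\label{proofs}

A Beta$(1,\lambda)$ variable $X$ satisfies $\P(1-X<u)=u^\lambda$ for $0<u<1$. Thus,
\begin{equation}\label{betaexp}
X\sim{\rm Beta}(1,\lambda)\iff-\log(1-X)\text{ is exponential with rate }\lambda.
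\end{equation}
In particular, the points $-\log R_k$, $k\geq1$, form a Poisson process of rate $\theta$, independent of ${\bf T}'$. If $N(t)$ is the number of these points in $[0,t]$, then
\begin{equation}\label{clock}
c(e^{-t})=T'_{1+N(t)}\quad\text{for }t\geq0.
\end{equation}

\subsection{Proof of Proposition \ref{clump}: Clumping the stick}
The stationary chain ${\bf T}'$ visits only states $x$ with $\mu_x>0$. For such a state, $\lambda=-G'_{xx}=\theta(1-Q'_{xx})$ is positive. Let $\kappa$ be the length of the first run of ${\bf T}'$, which is therefore finite a.s. Then $U_1=R_\kappa$ and $Y'_2=T'_{\kappa+1}$. As $-\log R_k$ has a Gamma law, for $y\neq x$ we have
\begin{align*}
\P\big(-\log U_1\in dt,\ Y'_2=y\ \big|\ Y'_1=x\big)
&=\sum_{k\geq1}(Q'_{xx})^{k-1}Q'_{xy}\,\frac{\theta^kt^{k-1}e^{-\theta t}}{(k-1)!}\,dt\\
&=K_{G'}(x,y)\cdot\lambda e^{-\lambda t}\,dt.
\end{align*}
The event $\{\kappa=k\}$ depends only on $T'_1,\ldots,T'_{k+1}$. Hence, given $(Y'_1,U_1,Y'_2)$, the sequence $\{T'_{\kappa+i}\}_{i\geq1}$ is a $Q'$-chain started at $Y'_2$, and $\{X_{\kappa+i}\}_{i\geq1}$ is an independent iid Beta$(1,\theta)$ sequence. The computation therefore applies to each run in turn.

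It follows that $\{U_i\}$ is an infinite subsequence of $\{R_k\}$, that ${\bf Y}'$ is a Markov chain with kernel $K_{G'}$ started from $\mu$, and that, given ${\bf Y}'={\bf y}$, the variables $\log(U_{i-1}/U_i)$ are independent exponentials with rates $-G'_{y_iy_i}$. The fractions of ${\bf P}'$ are $1-U_i/U_{i-1}$, so \eqref{betaexp} finishes the proof. \qed

\subsection{Proof of Theorem \ref{compare}: Inhomogeneous chain to colored stick}
We first find the law of the stick when it is read from left to right.

\begin{lemma}\label{exact}
For fixed $0<u_1<\cdots<u_n\leq1$, the sequence $c(u_1),\ldots,c(u_n)$ is a Markov chain with initial law $\mu$ and kernels $(u_{j+1}/u_j)^G$.
\end{lemma}

\begin{proof}
Let $h_j=\log(u_{j+1}/u_j)$. By \eqref{clock}, the sequence $c(u_n),\ldots,c(u_1)$ consists of observations of the stationary chain ${\bf T}'$, separated by independent Poisson$(\theta h_j)$ numbers of steps. So, by \eqref{power} for $G'$,
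$$\P\big(c(u_j)=x_j,\ j\leq n\big)=\mu_{x_n}\prod_{j=1}^{n-1}\big(e^{h_jG'}\big)_{x_{j+1}x_j}.$$
From \eqref{dual} and induction, $\mu_x(Q'^{\,i})_{xy}=\mu_y(Q^i)_{yx}$ for all $i\geq0$, and therefore $\mu_x(e^{hG'})_{xy}=\mu_y(e^{hG})_{yx}$. Applying this identity for $j=n-1,\ldots,1$ turns the right side of the display into $\mu_{x_1}\prod_{j=1}^{n-1}(e^{h_jG})_{x_jx_{j+1}}$.
\end{proof}

We also use a standard bound. If two chains have initial laws $\alpha,\beta$ and kernels $A_j,B_j$, then the distance between the laws of their paths over a finite time interval is at most
\begin{equation}\label{paths}
\|\alpha-\beta\|+\sum_j\|A_j-B_j\|.
\end{equation}
Indeed, let $p$ and $q$ be the two probabilities of a path ending at $x$. Then $|pA_{xy}-qB_{xy}|\leq|p-q|A_{xy}+q|A_{xy}-B_{xy}|$. Summing over $y$ and over paths shows that a further step, with kernels $A$ and $B$, adds at most $\|A-B\|$ to the distance.

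Now let $L_j=(1+1/j)^G$ and
$$\varepsilon_k=\sum_{j\geq k}\|K_j-L_j\|+\|\pi k^G-\mu\|.$$

\vskip .1cm
{\it Step 1.} We check that $\varepsilon_k\to0$. As $\|G\|<\infty$, we have $e^{hG}=I+hG+O(h^2)$ in norm as $h\to0$. Taking $h=\log(1+1/j)=1/j+O(j^{-2})$ gives $\|K_j-L_j\|=O(j^{-2})$, so the first term tends to $0$. Next, by \eqref{conv} and dominated convergence,
$$\|\pi Q^i-\mu\|=2\sum_x\big(\mu_x-(\pi Q^i)_x\big)^+\to0.$$
By \eqref{power}, the second term is at most the average of this null sequence under the Poisson$(\theta\log k)$ law, and so it also tends to $0$.

\vskip .1cm
{\it Step 2.} Let $\tilde{\bf T}$ be the chain which starts from $\pi$ and uses the kernels $K_j$ for $j<k$ and $L_j$ for $j\geq k$. By \eqref{paths}, the laws of ${\bf T}$ and $\tilde{\bf T}$ up to time $n$ are within $\sum_{j\geq k}\|K_j-L_j\|$ of each other.

The product $L_k\cdots L_{k^2-1}$ telescopes to $k^G$. Thus $\tilde T_{k^2}$ has law $\pi Bk^G$, where $B=K_1\cdots K_{k-1}$. The stochastic kernel $B$ is a polynomial in $G$ and satisfies $\mu B=\mu$, so
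$$\|\pi Bk^G-\mu\|=\|(\pi k^G-\mu)B\|\leq\|\pi k^G-\mu\|.$$
By Lemma \ref{exact}, $(c(j/n):k^2\leq j\leq n)$ is a chain with initial law $\mu$ and the same kernels $L_j$ as $(\tilde T_j:k^2\leq j\leq n)$. By \eqref{paths}, their laws are within $\|\pi k^G-\mu\|$ of each other. The triangle inequality completes the proof. \qed

\subsection{Proof of Theorem \ref{main}: MCcGEM and stick-breaking limits}
Take $({\bf P}',{\bf Y}')$ and $\nu$ from one colored stick $c$. By Proposition \ref{clump}, they have the stated law and series representations, so only convergence remains to be shown.

\vskip .1cm
{\it Step 1: Coupling.} Let $k=\lfloor n^{1/4}\rfloor$. Two laws $p,q$ on a countable set admit a coupling in which the variables differ with probability $\|p-q\|/2$. Fix such a coupling of the two vectors in Theorem \ref{compare}. Given $c$, draw $(T_j:k^2\leq j\leq n)$ from its conditional law in this coupling, and then draw the earlier $T_j$ from their conditional law given the later ones. For each $n$, this produces a copy of $(T_1,\ldots,T_n)$ such that the events
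$$E_n=\{T_j=c(j/n)\text{ for all }\sqrt n\leq j\leq n\}$$
satisfy $\P(E_n)\geq1-\varepsilon_k/2\to1$. We show that, for these copies, the limits in (1) and (3) hold in probability. They then hold jointly in distribution.

\vskip .1cm
{\it Step 2: Sojourns.} Fix $r\geq1$. Since $U_{r+1}$ and $P'_1,\ldots,P'_{r+1}$ are positive a.s., the event
$$E_n\cap\{nU_{r+1}\geq\sqrt n\}\cap\{nP'_i\geq1\text{ for }i\leq r+1\}$$
has probability tending to one. On it, the sets $J_i=\N\cap(nU_i,nU_{i-1}]$, $i\leq r+1$, are non-empty adjacent blocks in $[\sqrt n,n]$, the block $J_1$ ends at $n$, and $T_j=Y'_i$ for $j\in J_i$. As $Y'_i\neq Y'_{i+1}$, the blocks $J_1,\ldots,J_r$ are exactly the last $r$ sojourns. Hence,
$$Y_{n,i}=Y'_i\quad\text{and}\quad|P_{n,i}-P'_i|\leq1/n\quad\text{for }i\leq r,$$
which proves (1).

For (2), apply (1) to the test function $f(p_1,\ldots,p_r)$ times the indicator that the first $r$ states are $y_1,\ldots,y_r$. This is bounded and continuous when $f$ is, since $\X$ is discrete. Then divide by the same limit with $f=1$, and use Definition \ref{laws}.

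\vskip .1cm
{\it Step 3: Occupation measure.} Write $\nu_n=\int_0^1\delta_{T_{\lceil nu\rceil}}du$. On $E_n$,
$$\|\nu_n-\nu\|\leq\frac2{\sqrt n}+2\int_0^1\one\big(c(\lceil nu\rceil/n)\neq c(u)\big)\,du.$$
The function $c$ is locally constant outside the countable set of break points, so the integral tends to $0$ a.s.\ by bounded convergence. This proves (3). \qed

\begin{thebibliography}{99}

\bibitem{Arratia} R. Arratia, On the central role of the scale invariant Poisson processes on $(0,\infty)$. arXiv:1611.05572.

\bibitem{BC} F. Bouguet and B. Cloez, Fluctuations of the empirical measure of freezing Markov chains. {\it Electron. J. Probab.} {\bf 23} (2018), Paper No. 2.

\bibitem{DLS} Z. Dietz, W. Lippitt and S. Sethuraman, Stick-breaking processes, clumping, and Markov chain occupation laws. {\it Sankhya A} {\bf 85} (2023), 129--171. arXiv:1901.08135.

\bibitem{DS} Z. Dietz and S. Sethuraman, Occupation laws for some time-nonhomogeneous Markov chains. {\it Electron. J. Probab.} {\bf 12} (2007). arXiv:math/0701798.

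\bibitem{EV} J. Engl\"ander and S. Volkov, Conservative random walk. arXiv:2202.13399.

\bibitem{EVW} J. Engl\"ander, S. Volkov and Z. Wang, The coin-turning walk and its scaling limit. arXiv:1904.10953.

\bibitem{Jensen} A. Jensen, Markoff chains as an aid in the study of Markoff processes. {\it Skand. Aktuarietidskr.} {\bf 36} (1953), 87--91.

\bibitem{LS} W. Lippitt and S. Sethuraman, On the use of Markovian stick-breaking priors. arXiv:2108.10849.

\bibitem{LST} W. Lippitt, S. Sethuraman and X. Tang, Stationarity and inference in multistate promoter models of stochastic gene expression via stick-breaking measures. arXiv:2108.10896.

\bibitem{PY} J. Pitman and Y. Yakubovich, Extremes and gaps in sampling from a GEM random discrete distribution. arXiv:1701.06294.

\bibitem{Renyi} A. R\'enyi, On the theory of order statistics. {\it Acta Math. Acad. Sci. Hungar.} {\bf 4} (1953), 191--231.

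\bibitem{JS} J. Sethuraman, A constructive definition of Dirichlet priors. {\it Statist. Sinica} {\bf 4} (1994), 639--650.

\end{thebibliography}

\end{document}
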